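# Uniqueness for dissipative SQG without time continuity in the full range of dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okazaki proved that solutions of the SQG equation with dissipation $\Lambda^\alpha$ are unique in $L^\infty(0,T;L^{2/(\alpha-1)})$ when $1<\alpha\le 5/3$. We prove this for all $1<\alpha\le2$. More generally, for every $0<\alpha\le 2$ we prove uniqueness in $L^\infty(0,T;B^{1-\alpha+2/p}_{p,q})$, $p,q<\infty$, down to the regularity $-1/2$ that is needed to define the nonlinearity. No smallness, time continuity or energy inequality is assumed. The main new step is a Baire category argument on the set of singular times. It also gives uniqueness of mild Navier–Stokes solutions in $L^\infty(0,T;L^3(\mathbb R^3))$.

## 1. Introduction

We consider, on $\mathbb R^2$ and for $0<\alpha\le2$,
$$\partial_t\theta+\Lambda^\alpha\theta+u\cdot\nabla\theta=0,\qquad u=R^\perp\theta,\qquad \theta(0)=\theta^0, \tag{SQG}$$
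where $\Lambda=(-\Delta)^{1/2}$, $R=\nabla\Lambda^{-1}$ and $R^\perp=\nabla^\perp\Lambda^{-1}$. The critical inhomogeneous Besov spaces are $B^{s_p}_{p,q}$, with
$$s_p=1-\alpha+2/p .$$
As in [O], a solution is a distributional solution of the integral equation (see Section 2).

### Known results

*With time continuity.* Uniqueness in $C_tL^{2/(\alpha-1)}$ is due to Ferreira [F] for $1<\alpha<2$ and to Iwabuchi–Ueda [IU] for $\alpha=2$. Iwabuchi–Okazaki [IO] proved uniqueness in $C_tB^{s_p}_{p,q}$ for $q<\infty$ and $s_p>-1/2$. They also identified $-1/2$ as the least regularity at which the nonlinearity is defined.

*Without time continuity.* The best result I know is Okazaki's [O]. It gives uniqueness in $L^\infty(0,T;X)$ in the following cases:

- $1<\alpha\le5/3$ and $X=L^{2/(\alpha-1)}$;
- $1<\alpha\le 5/3$ and $X=B^{s_p}_{p,q}$, with either $\frac2{\alpha-1}\le p<\frac4{\alpha-1}$ and $q<\infty$ ($q=p$ if $\alpha=5/3$), or $(p,q)=(\frac4{\alpha-1},2)$;
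- $\alpha=1$ and $X=B^{2/p}_{p,q}$, with $2\le p<\infty$ and $q<\infty$.

For $\alpha=1$, Marchand [Ma] proved uniqueness of finite-energy solutions that are small in $L^\infty_t BMO$. The preprint [U], which I know only by its title, concerns Leray solutions with generic data at $\alpha=1$.

*Negative results.* Uniqueness in $L^\infty_tL^{2/(\alpha-1)}$ fails if a singular force is allowed [MS]. On the torus there are nontrivial steady states, in a generalized sense, below regularity $-1/2$ [GR].

### New results

Call $(p,q)\in[1,\infty)\times[1,\infty]$ *admissible* if $s_p>-1/2$, or if $s_p=-1/2$ and $q\le2$.

**Theorem A.** *Let $0<\alpha\le2$, and let $(p,q)$ be admissible with $q<\infty$. Two solutions in $L^\infty(0,T;B^{s_p}_{p,q})$ with the same datum coincide. If $\alpha\ge1$, every such solution is $C^\infty$ in $x$ for $0<t\le T$.*

*In particular, uniqueness holds in $L^\infty(0,T;L^{2/(\alpha-1)})$ for every $1<\alpha\le2$. For $\alpha=2$ this is the class $L^\infty(0,T;L^2)$.*

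The last assertion follows from $L^{p_0}\subset B^0_{p_0,p_0}$, where $p_0=2/(\alpha-1)\ge2$. Theorem A contains all four theorems of [O]. It removes the restrictions $\alpha\le5/3$ and $p\le4/(\alpha-1)$, and it includes the supercritical case $\alpha<1$.

In the range $\alpha\le 5/3$ we can also take $q=\infty$. Put
$$[f]_p=\limsup_{j\to\infty}2^{js_p}\|\Delta_jf\|_p .$$
This vanishes if $f\in B^{s_p}_{p,q}$ for some $q<\infty$, however large $f$ is.

**Theorem B.** *Let $0<\alpha\le5/3$, $p<\infty$ and $s_p>-1/2$. There is $\varepsilon_*=\varepsilon_*(\alpha,p)>0$ with the following property. If $\theta^0\in B^{s_p}_{p,\infty}$ and $[\theta^0]_p<\varepsilon_*$, then any two solutions in $L^\infty(0,T;B^{s_p}_{p,\infty})$ with datum $\theta^0$ coincide on $[0,\min(T,\tau)]$, where $\tau=\tau(\theta^0)>0$. If $\alpha\ge1$, they coincide on $[0,T]$.*

Recall that $L^{p_0,\infty}\subset B^{s_p}_{p,\infty}$ for $p>p_0$. So for $1<\alpha\le 5/3$ and any datum in $L^{p_0}$, uniqueness holds even in $L^\infty_tL^{p_0,\infty}$.

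**Theorem C.** *Let $0<\alpha\le1$. Theorems A and B remain true for $p=\infty$ if $B^{s_p}_{p,q}$ is replaced by $L^2\cap B^{1-\alpha}_{\infty,q}$. In particular, for $\alpha=1$ and every $\theta^0\in L^2\cap C_0$, uniqueness holds in $L^\infty(0,T;L^2\cap L^\infty)$.*

The model for [O] is the theorem of Lions–Masmoudi [LM] that Navier–Stokes solutions are unique in $L^\infty_tL^d(\mathbb R^d)$ for $d\ge4$. For $d=3$, the results I know assume in addition either some time continuity [FLT, Me, LM, May] or the Leray–Hopf property [KS]. Our argument needs neither.

**Theorem D.** *Two mild solutions of the Navier–Stokes equations in $L^\infty(0,T;L^3(\mathbb R^3))$ with the same datum coincide.*

We do not settle the case $q=\infty$ with $\alpha>5/3$, or the case $p=\infty$ with $\alpha>1$.

### Method

Following [LM, Ma, O], we compare a given solution with a regular one. We improve the integrability of their difference and then estimate it in $\dot H^{-1/2}$. The flux of this energy is controlled by the $B^0_{3,\infty}$ norm, and $s_3\ge0$ exactly when $\alpha\le5/3$.

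For larger $\alpha$ we use the energy only on intervals where the solution is already smooth. Baire's theorem gives a portion of the singular set of times on which the high frequencies are uniformly small. The energy estimate carries this smallness across the gaps of that set. A perturbative argument then shows that the portion contains no singular time.

Applying Baire's theorem to an exceptional set is a classical device, as in the Looman–Menchoff theorem. We also use Tao's frequency envelopes, a flux estimate modelled on [CCFS], and the idea of beating a Gronwall coefficient $\varepsilon/t$ by power-rate vanishing at $t=0$, as in [B].

## 2. Preliminaries

Fix a radial $\chi\in C_c^\infty(\{|\xi|<2\})$ with $0\le\chi\le1$ and $\chi=1$ near $\{|\xi|\le1\}$. Put $S_j=\chi(2^{-j}D)$ for $j\ge0$ and $S_j=0$ for $j<0$. Write
$$\Delta_j=S_j-S_{j-1},\qquad f_j=\Delta_jf,\qquad \lambda_j=2^{j\alpha}.$$
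Block indices are nonnegative. We use Bernstein's inequalities and the standard commutator bound [BCD]
$$\|[\Delta_j,a]b\|_m+\|[S_j,a]b\|_m\le C2^{-j}\|\nabla a\|_{r_1}\|b\|_{r_2},\qquad \tfrac1m=\tfrac1{r_1}+\tfrac1{r_2}. \tag{1}$$
Constants $C$ depend only on the exponents. Constants in $\lesssim$ may also depend on the solutions under discussion.

For $p'\ge p$ we have $B^{s_p}_{p,q}\subset B^{s_{p'}}_{p',q}$ and $[f]_{p'}\le C[f]_p$. Since $s_3\ge-1/3$, we may increase $p$, keeping admissibility, so that
$$3<p<\infty,\qquad -\tfrac12\le s:=s_p<1,\qquad s<0\ \text{ if }\alpha>1. \tag{2}$$
We assume (2) through Section 5, and set
$$X=B^s_{p,q},\qquad c_j(f)=2^{js}\|f_j\|_p,\qquad \|f\|_X=\|(c_j(f))\|_{\ell^q}.$$
We call $f$ **$(\varepsilon,J)$-small** if $c_j(f)\le\varepsilon$ for all $j\ge J$.

### The nonlinear term

Let
$$P(f,g)=\tfrac12(gR^\perp f+fR^\perp g),\qquad Q(f,g)=\operatorname{div}P(f,g),$$
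so that $Q(\theta,\theta)=u\cdot\nabla\theta$. For rough $f,g$ we define $\Delta_jP(f,g)=\sum_{k,l}\Delta_jP(f_k,g_l)$. The next lemma is a form of the cancellation used in [IU, IO].

**Lemma 1.** *Let $2\le r_1,r_2<\infty$ and $1/m=1/r_1+1/r_2$. If $|k-l|\le2$, then*
$$\|\Delta_jP(f_k,g_l)\|_m\le C2^{j-k}\|f_k\|_{r_1}\|g_l\|_{r_2}. \tag{3}$$
*Suppose that*
$$N_j(f,g):=\sum_{|k-j|\le3}\sum_{l\le j}2^l\big(\|f_l\|_{r_1}\|g_k\|_{r_2}+\|f_k\|_{r_1}\|g_l\|_{r_2}\big)+\sum_{\substack{k\ge j-4\\|k-l|\le2}}2^{2j-k}\|f_k\|_{r_1}\|g_l\|_{r_2}$$
*is finite. Then $\sum_{k,l}\|\Delta_jP(f_k,g_l)\|_m\le CN_j$, and*
$$\Delta_jQ(f,g)=\tfrac12R^\perp S_jf\cdot\nabla g_j+\tfrac12R^\perp S_jg\cdot\nabla f_j+F_j,\qquad\|F_j\|_m\le CN_j. \tag{4}$$
*All terms in (4) have spectrum in $\{|\xi|\le2^{j+2}\}$.*

*Proof.* For $k\le2$, (3) follows from Hölder's inequality. For $k\ge3$, $R^\perp$ acts on both $f_k$ and $g_l$ as convolution with one odd kernel $K$ satisfying $\int|y||K(y)|\,dy\le C2^{-k}$. With $H_y(x)=f_k(x-y)g_l(x)$, oddness gives
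$$2P(f_k,g_l)(x)=\int K(y)\,[H_y(x)-H_y(x+y)]\,dy .$$
Since $\|\Delta_j(H_y-H_y(\cdot+y))\|_m\le C2^j|y|\,\|H_y\|_m$, (3) follows.

Pairs with $|k-l|\le2$ contribute to $\Delta_jP$ only if $k\ge j-4$. By (3), their contributions to $\Delta_jP$ and $\Delta_jQ$ are bounded by the second sum in $N_j$. The other pairs contribute only if the larger index is within $3$ of $j$. Hölder's inequality now gives the bound on $\Delta_jP$.

The pairs in which $f$ has the lower frequency contribute to $2\Delta_jQ$ the sum
$$\sum_{|k-j|\le3}\Delta_j\big(R^\perp S_{k-3}f\cdot\nabla g_k+R^\perp g_k\cdot\nabla S_{k-3}f\big).$$
The second summand is $O(N_j)$ in $L^m$. The first equals
$$[\Delta_j,R^\perp S_{k-3}f]\cdot\nabla g_k+R^\perp(S_{k-3}-S_j)f\cdot\nabla\Delta_jg_k+R^\perp S_jf\cdot\nabla\Delta_jg_k .$$
The commutator is $O(N_j)$ by (1). So is the middle term, which involves only $f_l$ with $j-5\le l\le j$. The last terms sum to $R^\perp S_jf\cdot\nabla g_j$. Exchanging $f$ and $g$ completes the proof. ∎

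Take $r_1=r_2=p$. Admissibility gives, by Cauchy–Schwarz when $s=-1/2$,
$$N_j(f,g)\le C2^{j(1-2s)}\|f\|_X\|g\|_X. \tag{5}$$
So $P(f,g)=\lim_nP(S_nf,S_ng)$ exists in $\mathcal S'$ for $f,g\in X$. It is the ordinary product when $f,g\in L^r$ with $2\le r<\infty$.

**Definition.** A *solution* with datum $\theta^0\in X$ is a real $\theta\in L^\infty(0,T;X)$ such that, for all $j$ and a.e. $t$,
$$\theta_j(t)=e^{-t\Lambda^\alpha}\Delta_j\theta^0-\int_0^te^{-(t-t')\Lambda^\alpha}\Delta_jQ(\theta,\theta)(t')\,dt'. \tag{6}$$

Solutions in the sense of [O] satisfy (6): test with translates of the kernel of $\Delta_j$.

By (5), the right side of (6) is Lipschitz in $t$ with values in $L^p$. We modify $\theta$ on a null set so that (6) holds for all $t\in[0,T]$. Then every $c_j(\theta(t))$ is continuous in $t$. By Fatou's lemma, $\|\theta(t)\|_X\le\|\theta\|_{L^\infty X}$ for **every** $t$. The solution can be restarted at any time.

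### Damping

The next lemma rests on the generalized Bernstein inequality of [CMZ]. We include a short proof.

**Lemma 2.** *Let $2\le r<\infty$ and $T\le1$. Let $z\in W^{1,\infty}(0,T;L^r)$ be real, with spectrum in the support of the symbol of $\Delta_j$. Suppose $\partial_tz+\Lambda^\alpha z+V\cdot\nabla z=G$, where $V$ is bounded, smooth in $x$ and divergence free. Then, with $\kappa=\kappa(\alpha,r)>0$,*
$$\|z(t)\|_r\le Ce^{-\kappa\lambda_jt}\|z(0)\|_r+C\int_0^te^{-\kappa\lambda_j(t-t')}\|G(t')\|_r\,dt'.$$

*Proof.* Multiply by $|z|^{r-2}z$ and integrate. The transport term vanishes, and $I:=\int\Lambda^\alpha z\,|z|^{r-2}z\ge0$. Since $T\le 1$, this settles $j=0$.

For $j\ge1$ it suffices to show $I\ge\kappa\lambda_j\|z\|_r^r$. Rescale the spectrum to $\{1/2\le|\xi|\le2\}$. There is a Schwartz function $K$ of mean zero such that
$$z(x)=\int K(y)\,(z(x-y)-z(x))\,dy. \tag{7}$$
If $\alpha<2$, this gives
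$$\|z\|_r^r\le C\iint\frac{|z(x)-z(y)|^r}{|x-y|^{2+\alpha}}\,dx\,dy\le CI,$$
because $(a-b)(|a|^{r-2}a-|b|^{r-2}b)\ge2^{2-r}|a-b|^r$. If $\alpha=2$, write $z=\operatorname{div}Z$ with $\|Z\|_r\le C\|z\|_r$. Then
$$\|z\|_r^r=-(r-1)\int Z\cdot\nabla z\,|z|^{r-2}\le C\|z\|_r^{r/2}I^{1/2}.\qquad∎$$

Let $\theta$ be a solution and $c_j(t)=c_j(\theta(t))$. Apply Lemma 2 to $\theta_j$, using (4) and $\|F_j\|_p\le C2^{2j/p}\|F_j\|_{p/2}$. Since $1-s+2/p=\alpha$ and $1+2s\ge0$, we obtain for $t\le 1$
$$c_j(t)\le Ce^{-\kappa\lambda_jt}c_j(0)+C\lambda_j\int_0^te^{-\kappa\lambda_j(t-t')}\Gamma_j(t')\,dt', \tag{8}$$
where
$$\Gamma_j=\sum_{|k-j|\le3}\sum_{l\le j}2^{-(1-s)(j-l)}c_kc_l+\sum_{k\ge j-4,\ |k-l|\le2}c_kc_l .$$

We say that $\theta$ is **smooth on an interval** if it is locally bounded there with values in $W^{N,p}$, for every $N$.

**Lemma 3.** *If $c_j\lesssim2^{-\gamma j}$ on $[a,b]$ for some $\gamma>0$, then $\theta$ is smooth on $(a,b]$.*

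*Proof.* With $\gamma_0=\min(\gamma,\frac{1-s}2)$ we have $\Gamma_j\lesssim2^{-(\gamma+\gamma_0)j}$. By (8), $c_j\lesssim2^{-(\gamma+\gamma_0)j}$ on $[a',b]$ for each $a'>a$. Iterate. ∎

## 3. Reference solutions

We need a local existence theorem whose bounds are uniform over $(\varepsilon,J)$-small data.

**Proposition 4.** *There are $\varepsilon_1>0$ and $C_1\ge1$ with the following property. Given $0<\varepsilon\le\varepsilon_1$, $M$ and $J$, there are $\tau\in(0,1]$ and $J'\ge J$ such that every $(\varepsilon,J)$-small $f$ with $\|f\|_X\le M$ is the datum of a solution $\bar\theta\in L^\infty(0,\tau;X)$ satisfying:*

1. *$\bar\theta$ is smooth on $(0,\tau]$;*
2. *$\bar\theta(t)$ is $(C_1\varepsilon,J')$-small for all $t\in[0,\tau]$;*
3. *$t\|\nabla R^\perp\bar\theta(t)\|_\infty\le C_1\varepsilon$ for all $t\in(0,\tau]$.*

We call $\bar\theta$ a *reference solution*.

*Proof.* Assume $f\neq0$. Let $\delta=\frac12\min(\alpha,1-s)$ and
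$$a_j=\sup_k2^{-\delta|j-k|}c_k(f),\qquad W_j(t)=(1+t\lambda_j)^{-2}.$$
Then $0<a_j\le M$, $a_k\le2^{\delta|j-k|}a_j$ and $\|a\|_{\ell^q}\le CM$. Choose $J'\ge J$ with $2^{-\delta(J'-J)}M\le\varepsilon$, and then $\tau\le1$ with $M\tau\lambda_{J'}\le\varepsilon$. Thus
$$a_j\le\varepsilon\ \ (j\ge J'),\qquad a_k\min(1,\tau\lambda_k)\le\varepsilon\ \ (k\ge0). \tag{9}$$

Let $f^n=S_n(\chi(\cdot/L_n)S_{n+1}f)$. These functions lie in every $H^N$. If $L_n$ is large enough, then $c_j(f^n)\le Ca_j$ for all $j,n$, and $f^n_j\to f_j$ in $L^p$.

Let $\theta^n$ be the classical solution with datum $f^n$. By the standard Sobolev energy estimates, it remains in $C_tH^N$ for all $N$ as long as $\int(\|\nabla\theta^n\|_\infty+\|\nabla R^\perp\theta^n\|_\infty)\,dt$ is finite. For $t\le\tau$ in its lifespan,
$$A(t)=\sup_{t'\le t}\ \sup_j\frac{c_j(\theta^n(t'))}{a_jW_j(t')}$$
is finite and continuous, because $a_j\ge 2^{-\delta j}a_0$. For $t'\le t$ we have
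$$\Gamma_j(t')\le CA(t)^2\,W_j(t')\Big(a_j^2+\sum_{k\ge j-4}a_k^2W_k(t')\Big).$$
Also $e^{-\kappa\lambda_j(t-t')/2}W_j(t')\le CW_j(t)$ and $\int_0^tW_k\le\min(t,\lambda_k^{-1})$. So the integral term in (8) is at most
$$CA(t)^2W_j(t)\sum_{k\ge j-4}2^{-\alpha(k-j)}a_k^2\min(1,t\lambda_k)\le C\varepsilon A(t)^2a_jW_j(t),$$
by (9) and $\delta<\alpha$. Hence $A\le C_0+C_0\varepsilon A^2$, with $A(0)\le C_0$. If $\varepsilon_1<1/(4C_0^2)$, continuity gives
$$c_j(\theta^n(t))\le2C_0\,a_jW_j(t). \tag{10}$$
Bernstein's inequality and the choice of $J'$ and $\tau$ now yield
$$t\big(\|\nabla\theta^n\|_\infty+\|\nabla R^\perp\theta^n\|_\infty\big)\le C\sum_jt\lambda_ja_jW_j(t)\le C\varepsilon. \tag{11}$$
Thus $\theta^n$ exists on $[0,\tau]$.

By (5), each $\theta^n_j$ is bounded in $W^{1,\infty}(0,\tau;L^p)$. Along a subsequence, all $\theta^n_j$ and $R^\perp\theta^n_j$ converge locally uniformly, and weakly in $L^p$ at each time. The limit $\bar\theta$ satisfies (10), and hence (11).

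Each $P(\theta^n_k,\theta^n_l)$ converges boundedly and pointwise. For fixed $j$ and large $k_0$, (3) and (10) bound the terms of $\Delta_jP$ with $k>k_0$ in $L^1_tL^{p/2}$ by a constant times $\sum_{k>k_0}\lambda_k^{-1}$, uniformly in $n$. So (6) passes to the limit. Properties 1–3 follow from (9)–(11) and Lemma 3. ∎

## 4. The difference of two solutions

In this section $\theta$ and $\bar\theta$ are solutions on $[0,T]$, $T\le1$, with the same datum. Put $w=\theta-\bar\theta$, $\sigma=\theta+\bar\theta$ and $\bar u=R^\perp\bar\theta$. Then
$$\partial_tw+\Lambda^\alpha w+Q(\sigma,w)=0,\qquad w(0)=0.$$
By (4),
$$\partial_tw_j+\Lambda^\alpha w_j+\tfrac12R^\perp S_j\sigma\cdot\nabla w_j=G_j:=-\tfrac12R^\perp S_jw\cdot\nabla\sigma_j-F_j. \tag{12}$$

**Lemma 5.** *For $2\le r\le p$ we have $w\in L^\infty(0,T;B^{\min(s_r,0)}_{r,\infty})$. In particular,*
$$\|w_j\|_2\lesssim1,\qquad\text{and}\qquad\|w_j\|_3\lesssim1\ \text{ if }\alpha\le5/3 .$$
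*Moreover $w\in C([0,T];\dot H^{-1/2})$, and*
$$E(t):=\|w(t)\|^2_{\dot H^{-1/2}}\lesssim t^{1/3}.$$

*Proof.* The first claim holds for $r=p$. Assume it for some $r$, and let $1/\tilde r=1/r+\rho\le1/2$ with $0<\rho\le1/p$. Put $\beta=s_r$ if $s_r<0$, and $\beta=-\rho$ otherwise. Then $-1/2\le\beta<0$ and $w\in L^\infty B^\beta_{r,\infty}$, so $\|R^\perp S_jw\|_r\lesssim2^{-j\beta}$.

Lemma 1 with $(r_1,r_2)=(p,r)$ gives
$$N_j(\sigma,w)+\|G_j\|_m\lesssim2^{j(1-s-\beta)}.$$
Here the second sum in $N_j$ converges because $1+s+\beta>0$. The only exception is $r=p$, $s=\beta=-1/2$, where we use (5). Bernstein's inequality gives
$$\|G_j\|_{\tilde r}\lesssim 2^{2j(1/p-\rho)}2^{j(1-s-\beta)}=\lambda_j2^{-j(\beta+2\rho)}.$$

Since $w(0)=0$ and $\Delta_jQ(\sigma,w)\in L^\infty L^{\tilde r}$, Duhamel's formula shows that $w_j\in W^{1,\infty}_tL^{\tilde r}$. Lemma 2 therefore applies to (12) and gives $w\in L^\infty B^{\beta+2\rho}_{\tilde r,\infty}$. The exponent $\beta+2\rho$ is either $s_{\tilde r}$ or positive, so the claim holds for $\tilde r$. Finitely many steps reach any $r\in[2,p]$. The particular cases follow from $s_2=2-\alpha$ and $s_3=5/3-\alpha$.

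Next, Lemma 1 with exponents $(p,2)$ and Bernstein's inequality give
$$\|\Delta_jP(\sigma,w)\|_2\lesssim2^{2j/p}2^{j(1-s)}\le2^{2j}. \tag{13}$$
By Duhamel's formula, $w_j\in C_t\dot H^{-1/2}$ with norm $\lesssim t2^{5j/2}$. This includes $j=0$, because $Q=\operatorname{div}P$. For $j\ge1$ the norm is also $\lesssim2^{-j/2}$. So $\sum_jw_j$ converges uniformly in $\dot H^{-1/2}$, and its norm is $\lesssim\sum_j\min(t2^{5j/2},2^{-j/2})\lesssim t^{1/6}$. ∎

**Lemma 6.** *Suppose that on $[t_1,t_2]$ the solution $\bar\theta$ is smooth and $d_j:=\|w_j\|_3\lesssim1$. Then*
$$E(t_2)\le E(t_1)\exp\Big(3\int_{t_1}^{t_2}\|\nabla\bar u\|_\infty\,dt\Big).$$

*Proof.* Let $v=S_nw$, with $n$ large. By (13) we may test the equation for $v$ with $\Lambda^{-1}v$. Since $\sigma=w+2\bar\theta$, this gives
$$\tfrac12\tfrac d{dt}\|v\|_{\dot H^{-1/2}}^2+\|v\|^2_{\dot H^{(\alpha-1)/2}}=\Pi_n+I_n, \tag{14}$$
where
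$$\Pi_n=\int S_nP(w,w)\cdot Rv,\qquad I_n=\int S_n(w\bar u+\bar\theta R^\perp w)\cdot Rv .$$

*The cubic term.* Since $R^\perp v\cdot Rv=0$ pointwise,
$$\Pi_n=\sum_{k,l}\int D_{kl}\cdot Rv,\qquad D_{kl}=S_nP(w_k,w_l)-P(S_nw_k,S_nw_l).$$
By symmetry, consider $l\le k$. Then $D_{kl}=0$ unless $k\ge n-1$.

If $k-l\le2$, (3) applies to both parts of $D_{kl}$ and gives
$$\Big|\int D_{kl}\cdot Rv\Big|\le C\sum_{j\le n+2}2^{j-k}d_jd_kd_l .$$
If $l\le k-3$, then $D_{kl}=0$ unless $k\le n+2$. In that case $S_nw_l=w_l$, so
$$2D_{kl}=[S_n,w_l]R^\perp w_k+[S_n,R^\perp w_l]w_k .$$
This function has spectrum in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$. By (1),
$$\Big|\int D_{kl}\cdot Rv\Big|\le C2^{l-n}d_ld_k\sum_{|j-k|\le3}d_j .$$
Summing, and using $3abc\le a^3+b^3+c^3$, we get
$$|\Pi_n|\le C\sum_k2^{-|k-n|}d_k^3. \tag{15}$$

*The quadratic term.* Let $g$ be bounded and Lipschitz, and let $\sup_k\|f_k\|_2<\infty$. For $k\le n+2$, (1) gives $\|[S_n,g]f_k\|_2\lesssim2^{-n}$. For $k\ge n+3$,
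$$[S_n,g]f_k=S_n\big((g-S_{k-3}g)f_k\big),$$
which has $L^2$ norm $\lesssim2^{-k}$. Hence $\|[S_n,g]f\|_2\lesssim n2^{-n}$.

Apply this to $(g,f)=(\bar u,w)$ and $(\bar\theta,R^\perp w)$. Using $\|v\|_2\lesssim n$ and $R^\perp v\cdot Rv=0$, we find
$$I_n=\int v\,\bar u\cdot Rv+O(n^22^{-n}).$$

Let $\psi=\Lambda^{-1}v$. Recall that $\int\phi\,\Lambda\psi=c\iint(\psi(x)-\psi(y))(\phi(x)-\phi(y))|x-y|^{-3}$. Take $\phi=\bar u\cdot\nabla\psi$ and integrate by parts, using $\operatorname{div}\bar u=0$:
$$\int v\,\bar u\cdot Rv=\frac{3c}2\iint\frac{(\psi(x)-\psi(y))^2\,(\bar u(x)-\bar u(y))\cdot(x-y)}{|x-y|^5}\le\frac32\|\nabla\bar u\|_\infty\|v\|^2_{\dot H^{-1/2}}. \tag{16}$$
The computation is valid for Schwartz $\psi$. The inequality extends by density to $v\in L^2\cap\dot H^{-1/2}$.

*Conclusion.* By (15) and (16), the right side of (14) is bounded above uniformly in $n$. Hence $w\in L^2(t_1,t_2;\dot H^{(\alpha-1)/2})$. Since $w\in L^\infty X$, we have $\|w_k\|_\infty\lesssim2^{k(\alpha-1)}$. Therefore
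$$\sum_{k\ge1}\int_{t_1}^{t_2}d_k^3\,dt\lesssim\sum_{k\ge1}\int_{t_1}^{t_2}2^{k(\alpha-1)}\|w_k\|_2^2\,dt<\infty .$$
By (15), $\int_{t_1}^{t_2}|\Pi_n|\,dt\to0$. Apply Gronwall's inequality to (14) and let $n\to\infty$. ∎

Call a time $t$ **good** for $\theta$ if $\theta$ is smooth on $(t,t+h)$ for some $h>0$. No bound is required as $t$ is approached.

**Proposition 7.** *Let $\bar\theta$ be smooth on $(0,T]$, with $t\|\nabla\bar u(t)\|_\infty\le1/10$. Suppose that $\alpha\le5/3$, or that every $t\in(0,T)$ is good for $\theta$. Then $\theta=\bar\theta$.*

*Proof.* By Lemma 5, $\Phi(t)=t^{-3/10}E(t)$ is continuous on $(0,T]$ and tends to $0$ as $t\downarrow0$. It suffices to show that $\Phi$ is nonincreasing. If $\alpha\le5/3$, this follows from Lemmas 5 and 6.

Otherwise, fix $t\in(0,T)$ and let $\theta$ be smooth on $(t,t+h)$. On compact subintervals, $\|w_j\|_2$ and $\|w_j\|_p$ are bounded uniformly in $j$. Since $p>3$, so is $\|w_j\|_3$. By Lemma 6 and continuity, $\Phi$ is nonincreasing on $[t,t+h)$. A continuous function with this property at every $t$ is nonincreasing. ∎

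**Proposition 8.** *Let $\alpha>1$. There is $\varepsilon_2>0$, depending only on the exponents, with the following property. If, for some $J$, both $\theta(t)$ and $\bar\theta(t)$ are $(\varepsilon_2,J)$-small for all $t\in[0,T]$, then $\theta=\bar\theta$.*

*Proof.* By (2) we can fix $r\in[2,p)$ with $\beta:=s_r<0$. Then $\beta>s\ge-1/2$, so $\nu=\min(1-s,\,1+s+\beta)>0$. By Lemma 5, $w\in L^\infty B^\beta_{r,\infty}$. Put
$$b_j=\sum_k2^{-\nu|j-k|}\sup_tc_k(\sigma(t)).$$
This sequence is bounded, and $\limsup_j b_j\le C\varepsilon_2$. Lemma 1 with exponents $(p,r)$ gives
$$\|G_j\|_r\le C2^{2j/p}\|G_j\|_m\le C\lambda_j2^{-j\beta}\,b_j\,\|w\|_{B^\beta_{r,\infty}} .$$

Suppose $w(t_0)=0$, and let $D$ be the supremum of $\|w\|_{B^\beta_{r,\infty}}$ over $[t_0,\min(T,t_0+h)]$. Lemma 2 gives
$$D\le CD\,\sup_j\,b_j\min(1,h\lambda_j).$$
Choose $\varepsilon_2$ small, and then $h$ small independently of $t_0$, so that the right side is at most $D/2$. Then $D=0$. Finitely many steps cover $[0,T]$. ∎

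## 5. Proof of Theorems A and B

Fix $\varepsilon\in(0,\varepsilon_1]$ with $C_1\varepsilon\le1/10$ and, if $\alpha>1$, with $C_1\varepsilon\le\varepsilon_2$.

**Proposition 9.** *Let $\alpha>1$ and $q<\infty$. For every solution $\theta\in L^\infty(0,T;X)$, every $t\in(0,T)$ is good.*

*Proof.* Let $M=\sup_t\|\theta(t)\|_X$. Let $Z\subset(0,T)$ be the set of times that are not good, and suppose $Z\ne\emptyset$. Its closure $\Sigma$ in $(0,T)$ is locally compact. The sets
$$\Sigma_J=\{t\in\Sigma:\ \theta(t)\text{ is }(\varepsilon,J)\text{-small}\}$$
are closed in $\Sigma$, because each $c_j(\theta(t))$ is continuous. They cover $\Sigma$, because $(c_j(\theta(t)))_j\in\ell^q$ for every $t$.

By Baire's theorem there are $J$ and an open interval $I\subset(0,T)$ with
$$\emptyset\ne\Sigma\cap I\subset\Sigma_J .$$
Let $\tau$ and $J'$ be given by Proposition 4 for $(\varepsilon,M,J)$. Since $Z$ is dense in $\Sigma$, there is $t_0\in Z\cap I$. Choose $t_1\in I$ with $0<t_1-t_0\le\tau$.

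We claim that $\theta(t)$ is $(C_1\varepsilon,J')$-small for every $t\in[t_0,t_1]$. Let $a=\max(\Sigma\cap[t_0,t])$. Then $a\in\Sigma_J$, which proves the claim if $a=t$. If $a<t$, every time in $(a,t)$ is good. By Proposition 7, $\theta$ agrees on $[a,t]$ with a reference solution issued from $\theta(a)$. The claim then follows from Proposition 4.

A reference solution issued from $\theta(t_0)$ is also $(C_1\varepsilon,J')$-small on $[t_0,t_1]$. By Proposition 8 it equals $\theta$ there. So $t_0$ is good, a contradiction. ∎

Propositions 7 and 9 together give the following statement.

**(★)** *Suppose $q<\infty$ or $\alpha\le5/3$. Let $\theta$ be a solution, and let $\theta(a)$ be $(\varepsilon,J)$-small with $\|\theta(a)\|_X\le M$. Then $\theta$ agrees on $[a,\min(T,a+\tau)]$ with any reference solution issued from $\theta(a)$, where $\tau=\tau(\varepsilon,M,J)$.*

Taking $a=0$ proves the local assertion of Theorem B, with $\varepsilon_*=\varepsilon$ for exponents satisfying (2).

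**Smoothness for $\alpha\ge1$.** Let $\theta$ be as in Theorem A or B. Let $t_*$ be the supremum of the $t\le T$ such that $\theta$ is smooth on $(0,t]$. By (★), $t_*>0$. We claim that for some $\gamma>0$,
$$c_j(\theta(t))\lesssim2^{-\gamma j}\qquad\text{on }[t_*/2,t_*). \tag{17}$$

If $\alpha>1$, this holds with $\gamma=-s$, because the $L^p$ norm of a smooth solution does not increase.

If $\alpha=1$, we use the theorem of Abidi–Hmidi [AH]: every datum in the closure of $\mathcal S$ in $\dot B^0_{\infty,1}$ has a unique global solution in $C_t\dot B^0_{\infty,1}\cap L^1_{t,\rm loc}\dot B^1_{\infty,1}$. Our solution lies in this class on compact subintervals of $(0,t_*)$, and $\theta(t_*/2)$ is such a datum. Hence $\nabla u\in L^1(t_*/2,t_*;L^\infty)$. Differentiating the equation and applying Gronwall's inequality bounds $\|\nabla\theta\|_p$ on $[t_*/2,t_*)$. This gives (17) with $\gamma=1-s$.

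By (17), the functions $\theta(a)$ with $t_*/2\le a<t_*$ are $(\varepsilon,J)$-small for one $J$. Apply (★) with $t_*-a<\tau$. It follows that $t_*=T$ and that $\theta$ is smooth on $(0,T]$.

**Uniqueness on $[0,T]$.** In Theorem A, each $\theta(t)$ is $(\varepsilon,J)$-small for some $J$, because $q<\infty$. In Theorem B with $\alpha\ge1$, the same holds by hypothesis at $t=0$ and by smoothness for $t>0$.

Given two solutions with the same datum, let $[0,a]$ be the maximal interval on which they agree. It is closed because their blocks are continuous in time. If $a<T$, then by (★) both agree with one reference solution beyond $a$, which is impossible. This proves Theorems A and B. ∎

## 6. Proof of Theorem C

Let $0<\alpha\le1$, $s=1-\alpha$ and $X=L^2\cap B^s_{\infty,q}$. Put $c_0(f)=\|f\|_2$, and $c_j(f)=2^{js}\|f_j\|_\infty$ for $j\ge1$. Propositions 8 and 9 are not needed here. In the remaining argument, finiteness of $p$ was used in four places.

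*Riesz transforms.* They are bounded in $L^\infty$ on the blocks $j\ge1$, and $\|f_0\|_\infty+\|Rf_0\|_\infty\le Cc_0(f)$. So Lemma 1 holds for $r_1=r_2=m=\infty$, if the norm of each zeroth block is replaced by $c_0$.

*Damping.* Lemma 2 holds for $r=\infty$ and $j\ge1$ when $z\in W^{1,\infty}_tL^2$; compare [WZ]. Indeed, $z(t)\in C_0$, so $|z(t)|$ attains its maximum at some $x_0$. Say $z(x_0)\ge0$. Then $\nabla z(x_0)=0$, and (7), rescaled, gives
$$\lambda_jz(x_0)\le C\int\frac{z(x_0)-z(x_0-y)}{|y|^{2+\alpha}}\,dy=C'\Lambda^\alpha z(x_0).$$
Thus $\frac d{dt}\|z\|_\infty+\kappa\lambda_j\|z\|_\infty\le\|G\|_\infty$ a.e., and (8) holds for $j\ge1$.

In Proposition 4, take $f^n=S_nf$. The bound for $j=0$ follows from the decay of $\|\theta^n\|_2$ and $W_0\ge1/4$. Weak limits are taken in $L^2$. The rest of that proof is unchanged.

*Lemma 5.* The conclusions we need are now immediate. We have $\|w_j\|_2\lesssim1$ and $\|w_j\|_\infty\lesssim2^{j(\alpha-1)}\le1$, so $\|w_j\|_3\lesssim1$. Also $P(\sigma,w)\in L^\infty L^1$, so $\|\Delta_jP(\sigma,w)\|_2\lesssim2^j$, which replaces (13). Lemma 6, Proposition 7 and (★) follow as before.

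*Continuation for $\alpha=1$.* By interpolation with $L^2$, a smooth solution takes values in every $W^{N,4}$. The argument of Section 5 bounds $\|\nabla\theta\|_4$, and Bernstein's inequality gives (17) with $\gamma=1/2$.

This proves the analogues of Theorems A and B. The last assertion follows because $L^\infty\subset B^0_{\infty,\infty}$, and $\|\Delta_jf\|_\infty\to0$ for $f\in C_0$. ∎

## 7. Proof of Theorem D

A mild solution with divergence-free datum $u^0\in L^3(\mathbb R^3)$ satisfies
$$u=e^{t\Delta}u^0-\mathcal B(u,u),\qquad\mathcal B(u,v)=\int_0^te^{(t-t')\Delta}\,\mathbb P\operatorname{div}(u\otimes v)\,dt'.$$
The operator $e^{t\Delta}\mathbb P\operatorname{div}$ maps $L^{3/2}$ to $L^2$ with norm at most $Ct^{-3/4}$. So for $u\in L^\infty_tL^3$,
$$\mathcal B(u,u)\in C_tL^2,\qquad\|\mathcal B(u,u)(t)\|_2\lesssim t^{1/4}. \tag{18}$$
In particular, $u$ has a representative that is weakly continuous in $L^3$.

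Now call $f$ *$(\varepsilon,J)$-small* if $\|f-S_Jf\|_3\le\varepsilon$. This condition is weakly closed, and each $f\in L^3$ satisfies it for some $J$. Call $t$ *good* if $u\in L^\infty_{\rm loc}((t,t+h);L^\infty)$ for some $h>0$. We check the analogues of Propositions 4, 7 and 8 for a small absolute constant $\varepsilon$.

*Reference solutions.* Let $f$ be divergence free and $(\varepsilon,J)$-small, with $\|f\|_3\le M$. Then
$$t^{1/4}\|e^{t\Delta}f\|_6+t^{1/2}\|e^{t\Delta}f\|_\infty\le C\varepsilon\qquad\text{for }t\le\tau(\varepsilon,M,J).$$
Kato's contraction argument [K] in this norm gives a solution $\bar u$ on $[0,\tau]$ with $t^{1/2}\|\bar u\|_\infty\le C\varepsilon$ and $\|\bar u-e^{t\Delta}f\|_3\le C\varepsilon^2$. Hence $\bar u(t)$ is $(C_1\varepsilon,J)$-small on $[0,\tau]$.

*Uniqueness when all positive times are good.* Let $u$ have the same datum as $\bar u$, and put $w=u-\bar u$. Consider a compact interval on which both solutions are bounded. There $w\in C_tL^2$ solves the Stokes system with force $-\operatorname{div}(u\otimes w+w\otimes\bar u)\in L^2_t\dot H^{-1}$. So $w\in L^2_tH^1$, and the energy identity gives
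$$\tfrac d{dt}\|w\|_2^2\le\tfrac12\|\bar u\|_\infty^2\|w\|_2^2\le\tfrac1{4t}\|w\|_2^2 .$$
If all positive times are good, then $t^{-1/4}\|w(t)\|_2^2$ is nonincreasing, as in Proposition 7. By (18) it tends to $0$ as $t\downarrow0$. Thus $w=0$.

*Uniqueness under uniform smallness.* Meyer [Me] proved that $\mathcal B$ is bounded on $L^\infty(0,h;L^{3,\infty})$, uniformly in $h$. Suppose that $u$ and $\bar u$ have the same datum, are bounded by $M$ in $L^3$, and are $(C_1\varepsilon,J)$-small at all times. In
$$w=-\mathcal B(u,w)-\mathcal B(w,\bar u),$$
split $u$ and $\bar u$ using $S_J$. The low-frequency parts are bounded by $C2^JM$ in $L^\infty$. Therefore
$$\|w\|_{L^\infty(0,h;L^{3,\infty})}\le C\big(\varepsilon+2^JM\sqrt h\big)\|w\|_{L^\infty(0,h;L^{3,\infty})}.$$
Hence $w=0$ for small $h$, and then on the whole interval by iteration.

The proof of Proposition 9 uses only these three statements and the two properties of smallness noted above. So every time in $(0,T)$ is good, and (★) holds. The last paragraph of Section 5 then gives uniqueness on $[0,T]$. ∎
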